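# Bi-cross-validation for the SVD is asymptotically efficient

Claude

*Autonomous unpublished manuscript*

## Abstract

Bi-cross-validation (BCV) chooses the rank of a truncated singular value decomposition (SVD) by predicting a held-out block of the data. For Gaussian noise and finitely many weak factors, Perry found a leave-out size at which the minimizer of the *expected* BCV error tracks the optimal rank. We analyze the random BCV error, at all ranks simultaneously. At Perry's leave-out size, the selected rank has $1+o_P(1)$ times the smallest attainable loss. For rotated BCV this holds at every aspect ratio, for every signal that a truncated SVD can estimate consistently, and for all centered iid noise with tails $o(t^{-4})$. The conditions on the leave-out size, the signal, and the tails are all sharp. We also show that rotated BCV asymptotically reproduces the Gavish–Donoho threshold, and we give a rate of convergence for Gaussian noise.

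## 1 Introduction

Suppose that we observe an $n\times p$ matrix $X=S+E$, made of a signal and noise. We estimate $S$ by $\hat X(k)$, the first $k$ terms of the SVD of $X$, and incur the model error
$$\mathrm{ME}(k)=\frac1{np}\|S-\hat X(k)\|_F^2 .$$
We would like to do as well as a minimizer $k^*$ of this loss.

Bi-cross-validation is due to Gabriel [5] and Owen and Perry [9]. A fold splits the rows into groups of sizes $n_1,n_2$ and the columns into groups of sizes $p_1,p_2$. This gives blocks $X_{ij}$ of size $n_i\times p_j$ and the prediction error estimate
$$\widehat{\mathrm{PE}}(k)=\frac1{n_2p_2}\|X_{22}-X_{21}\hat X_{11}(k)^+X_{12}\|_F^2 .$$
The selected rank $\hat k$ is any minimizer, over all $k\ge0$, of the average of $\widehat{\mathrm{PE}}(k)$ over the folds. Rotated cross-validation (RCV) applies this procedure to $Q_1XQ_2^T$, where $Q_1,Q_2$ are Haar orthogonal matrices independent of each other and of $X$ [9, 11].

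Perry [11, Theorem 6.8] computed the limit of the expected BCV error at each fixed $k$. He deduced that its minimizer tracks $k^*$ when the held-in fraction $n_1p_1/(np)$ takes a particular value. His model has Gaussian noise, $n\asymp p$, and finitely many evenly spread factors with distinct, bounded strengths. He left the fluctuations of $\widehat{\mathrm{PE}}$ open, so even in that model his result does not describe $\hat k$.

In this paper we determine $\hat k$ under much weaker assumptions. Section 2 lists the assumptions and Section 3 states the results. Sections 4–7 contain the proofs, which draw on facts about the noise collected in Appendix A. Section 8 discusses related work and open problems.

## 2 Assumptions and notation

We consider a sequence of problems with $p\to\infty$. Transposing if necessary, we take $\gamma=n/p\ge1$. This ratio need not converge or stay bounded. The factor strengths $\mu_1\ge\dots\ge\mu_p$ are the eigenvalues of $S^TS/n$, and $\kappa(t)=\#\{i:\mu_i>t\}$. The spectral norm is $\|\cdot\|$, and order symbols for matrices refer to it.

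**Assumption 2.1.** *The entries of $E$ are iid from a fixed law with mean $0$ and variance $\sigma^2>0$, under which $\mathbb P\{|E_{ij}|>t\}=o(t^{-4})$ as $t\to\infty$.*

**Assumption 2.2.** *The signal is nonrandom, and $\frac1p\sum_i\min(\mu_i,\sigma^2)\to0$.*

Lemma 6.1 shows that Assumption 2.2 is equivalent to $\mathrm{ME}(k^*)\xrightarrow{P}0$. It allows full rank, tied strengths, and arbitrarily strong factors. Random signals independent of the noise can be handled by conditioning.

**Assumption 2.3.** *The number of folds is bounded, and they are chosen independently of the data. On each fold $n_1,p_1,p_2\asymp p$, $n_2\asymp n$, and $n_1p_1/(np)=\rho\,(1+O(1/p))$, where $\rho$ may depend on $(n,p)$.*

When $n\asymp p$, this covers $(K,L)$-fold BCV for all fixed $K,L\ge2$. The last assumption is needed only when we do not rotate. It weakens [11, Assumption 6.7].

**Assumption 2.4.** *For some $r=o(p)$, the $r$-term SVD $S'=\sqrt n\,UDV^T$ of $S$ has $\|S-S'\|=o(\sqrt n)$. On each fold, the held-in rows of $S-S'$ form a matrix of norm $o_P(\sqrt p)$, and the held-in rows $U_1,V_1$ of $U,V$ satisfy*
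$$\Big\|\frac n{n_1}U_1^TU_1-I\Big\|+\Big\|\frac p{p_1}V_1^TV_1-I\Big\|\xrightarrow{P}0.\tag{2.1}$$

The two thresholds and the held-in fraction found in [11] are
$$\mu_{\rm crit}=\sigma^2\Bigg(\frac{1+\gamma^{-1}}2+\sqrt{\Big(\frac{1+\gamma^{-1}}2\Big)^2+\frac3\gamma}\Bigg),\qquad \mu_{\rm bcv}=\sigma^2\sqrt{\frac2{\gamma\rho}},\qquad \rho^*=\frac{2\sigma^4}{\gamma\mu_{\rm crit}^2}.$$
Both thresholds are of order $\sigma^2$, and they agree exactly when $\rho=\rho^*$. The fraction $\rho^*$ depends only on $\gamma$ and is at most $2/9$. For any $\gamma$, we can attain it within Assumption 2.3 by taking $p_1=\lfloor p/2\rfloor$ and $n_1=\lfloor2\rho^*n\rfloor$.

We call the procedure *efficient* if $\mathbb P\{\mathrm{ME}(\hat k)\le(1+\varepsilon)\mathrm{ME}(k^*)\}\to1$ for every $\varepsilon>0$.

Lastly we need notation for the Marčenko–Pastur law. For $\beta>0$, put $e_\pm=|1\pm\sqrt\beta|$ and
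$$\omega(t)=\frac{\sqrt{(e_+^2-t^2)(t^2-e_-^2)}}{2\pi|t|},\qquad e_-\le|t|\le e_+ .$$
Let $q_\beta:[0,1]\to[e_-,e_+]$ be the decreasing quantile function of the law on $[e_-,e_+]$ with density proportional to $\omega$. Define
$$\psi_\beta(\mu)=(1+\beta+\mu+\beta/\mu)^{1/2}\quad\text{for }\mu\ge\sqrt\beta,$$
and $\psi_\beta(\mu)=e_+$ otherwise. For $s\ge e_+$, let $m_\beta(s)\ge\sqrt\beta$ solve $\psi_\beta(m)=s$, and put $m_\beta(s)=\sqrt\beta$ for $s<e_+$. We drop the subscript when $\beta$ is clear.

## 3 Main results

The first theorem gives every increment of the BCV curve.

**Theorem 3.1.** *Suppose that Assumptions 2.1–2.3 hold, and that either we use RCV or Assumption 2.4 holds. On a given fold, let $\hat d_k$ be the $k$th singular value of the held-in block. Uniformly over all $k$ with $\hat d_k>0$,*
$$\hat d_k^{\,2}\big[\widehat{\mathrm{PE}}(k)-\widehat{\mathrm{PE}}(k-1)\big]=2\sigma^4-(1+o_P(1))\max\{\sigma^4,\gamma\rho\mu_k^2\}.\tag{3.1}$$

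From the signs of the increments we get the selected rank.

**Theorem 3.2.** *Under the same assumptions, for each $\varepsilon>0$, with probability tending to one,*
$$\kappa(\mu_{\rm bcv}+\varepsilon)\le\hat k\le\kappa(\mu_{\rm bcv}-\varepsilon),\qquad \kappa(\mu_{\rm crit}+\varepsilon)\le k^*\le\kappa(\mu_{\rm crit}-\varepsilon).\tag{3.2}$$
*If $\rho/\rho^*\to1$, the procedure is efficient. If in addition the $\mu_i$ stay bounded away from $\mu_{\rm crit}$, then $\mathbb P\{\hat k=k^*\}\to1$.*

RCV can also be described without any signal-plus-noise model.

**Theorem 3.3.** *Let $X$ be any random matrix, and let $t_1\ge\dots\ge t_p$ be the singular values of $X/(\sigma\sqrt n)$. Suppose that $\max_{k\ge\eta p}|t_k-q_{1/\gamma}(k/p)|\xrightarrow{P}0$ for each $\eta>0$. Put $\tau=\psi_{1/\gamma}(\mu_{\rm bcv}/\sigma^2)$. Under Assumption 2.3, for each $\varepsilon>0$, with probability tending to one RCV satisfies*
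$$\#\{k:t_k>\tau+\varepsilon\}\le\hat k\le\#\{k:t_k>\tau-\varepsilon\}.$$

The conditions for efficiency cannot be relaxed.

**Theorem 3.4.** *Suppose that Assumption 2.3 holds.*

*(a) If Assumption 2.1 holds and $\rho/\rho^*\not\to1$, there is a rank-one signal satisfying Assumption 2.4 for which neither BCV nor RCV is efficient.*

*(b) Let $n=p$. If the noise satisfies all of Assumption 2.1 except the tail condition, there is a rank-one signal for which RCV is not efficient.*

*(c) For Gaussian noise and any $\eta>0$, there is a signal with $\limsup\frac1p\sum_i\min(\mu_i,\sigma^2)\le\eta\sigma^2$ for which RCV is not efficient.*

For Gaussian noise we can also give a rate.

**Theorem 3.5.** *Suppose that the noise is Gaussian, $\operatorname{rank}S\le r$ with $1\le r=o(p)$, and Assumption 2.3 holds with $\rho/\rho^*=1+O(p^{-1/2})$. Use RCV, or use BCV with the left side of (2.1) of size $O_P(\sqrt{r/p})$. Then*
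$$\mathrm{ME}(\hat k)\le\big(1+O_P(\sqrt{r/p})\big)\mathrm{ME}(k^*).$$
*For bounded $r$ and $n\asymp p$ this rate is optimal. For every rule $\tilde k$, even one that knows $\sigma$, there are rank-one signals and $c>0$ with*
$$\liminf\mathbb P\{\mathrm{ME}(\tilde k)\ge(1+cp^{-1/2})\mathrm{ME}(k^*)\}>0.$$

### Notes

1. We work with increments because the curve itself does not concentrate. In Perry's model, the noise in $X_{22}$ gives $p\,\widehat{\mathrm{PE}}(k)$ fluctuations of order one, common to all $k$.

2. For fixed $k$, (3.1) agrees with the limits in [11, Lemma 6.15]. The constant $\eta$ printed in [11, Theorem 6.8] omits a factor $K/(K-1)$ present in that lemma. This does not affect the thresholds.

3. At $\rho=\rho^*$, the number $\tau$ is the optimal hard threshold of Gavish and Donoho [6], which is $4/\sqrt3$ for square matrices. RCV finds it without an estimate of $\sigma$.

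4. No leave-out size makes BCV efficient for all heteroscedastic noise. Take $n=p$, let half of the columns of $X$ be identically zero, and split both halves in the same proportions. BCV then sees an iid problem with $\gamma=2$ and the same $\rho$. Since $\rho^*$ differs at $\gamma=1$ and $\gamma=2$, Theorem 3.4(a) shows that no $\rho$ serves both this model and the homoscedastic one.

## 4 The SVD of the held-in block

From now on $\sigma=1$. Convergence in probability can be checked along subsequences. When convenient, we therefore assume that bounded parameters converge and that countably many given $o_P(1)$ terms vanish almost surely. We then argue on a fixed sample path.

In this section $Y=A+Z$ is $n_1\times p_1$, with $p_1\to\infty$ and $\beta=p_1/n_1$ bounded. We allow $\beta\to0$, so that the results also apply to the full data matrix. The matrix $\sqrt{n_1}Z$ satisfies Assumption 2.1 up to an arbitrary perturbation of norm $o_P(\sqrt{n_1})$. The matrix $A$ is nonrandom, with an $r$-term SVD $U_AD_AV_A^T$, where $1\le r=o(p_1)$. Its squared singular values are $\lambda_1\ge\lambda_2\ge\cdots$. The singular values and vectors of $Y$ are $s_k,u_k,v_k$.

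Write $\mathcal H(B)=\left(\begin{smallmatrix}0&B\\B^T&0\end{smallmatrix}\right)$, $H=\mathcal H(Z)$, $G(s)=(s-H)^{-1}$, and $W=\operatorname{diag}(U_A,V_A)$. Let $\nu_1,\nu_2$ be the symmetric probability measures with densities $\omega$ and $\omega/\beta$, and any remaining mass at zero. For a function $\phi$, put
$$\Pi(\phi)=\operatorname{diag}\Big(I_r\int\phi\,d\nu_1,\ I_r\int\phi\,d\nu_2\Big).$$
By Lemma A.1, the singular values of $Z$ are uniformly close to the quantiles $q$, and for each fixed $\varepsilon>0$,
$$\delta\equiv\sup_{l\ge0}\,(e_++\varepsilon)^{-l}\|W^TH^lW-\Pi(t^l)\|\xrightarrow{P}0.\tag{4.1}$$
Both statements survive the perturbation. Polynomial approximation then gives, for continuous $\phi$,
$$W^T\phi(H)W=\Pi(\phi)+o_P(1).\tag{4.2}$$
For $s>e_+$ and $m=m(s)$, the usual Marčenko–Pastur formulas read
$$g(s)\equiv\int\frac{d\nu_1(t)}{s-t}=\frac{1+\beta/m}{s},\qquad h(s)\equiv\int\frac{d\nu_2(t)}{s-t}=\frac{1+1/m}{s},\qquad gh=\frac1m.$$

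### 4.1 Singular values

The treatment of the outlying singular values follows Huang [7].

**Proposition 4.1.** *Both $\max_{k\le r}|s_k-\psi(\lambda_k)|$ and $\max_{k>r}|s_k-q(k/(n_1\wedge p_1))|$ tend to zero in probability.*

*Proof.* Let $k\le r$ and $s\ge e_++2\varepsilon$. By Sylvester's law of inertia, $s_k>s$ exactly when the $k$th eigenvalue of $G(s)^{1/2}\mathcal H(A)G(s)^{1/2}$ exceeds one. Expand $G(s)$ in powers of $H$. The term $l=0$ in (4.1) vanishes and $g,h\ge1/s$, so
$$W^TG(s)W=\Pi_s^{1/2}(I+F)\Pi_s^{1/2},\qquad \Pi_s=\operatorname{diag}(gI,hI),\quad F=O(\delta/s).$$
The eigenvalue in question is thus the $k$th eigenvalue of $m^{-1/2}(I+F)^{1/2}\mathcal H(D_A)(I+F)^{1/2}$. By the min-max principle it equals $(\lambda_k/m)^{1/2}(1+O(\delta/s))$. Since $\sqrt m\le s$, we get
$$\sqrt{m(s_k)}=\sqrt{\lambda_k}+O(\delta)\qquad\text{if }s_k>e_++2\varepsilon.\tag{4.3}$$
Otherwise, $\sqrt{\lambda_k}\le\sqrt{m(e_++2\varepsilon)}+O(\delta)$. The map $t\mapsto\psi(t^2)$ is 1-Lipschitz, and interlacing gives $s_k\ge s_{2r}(Z)=e_++o(1)$. As $\varepsilon$ is arbitrary, the first claim follows.

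The second claim follows from the interlacing inequalities $s_{k+r}(Z)\le s_k\le s_{k-r}(Z)$, once we show that $\min_ks_k\ge e_--o(1)$. This is trivial if $\beta\to1$. By transposing and rescaling, we may suppose that $\lim\beta<1$. Fix $0<s<\lim e_-$. The function $t^2/(t^2-s^2)$ is continuous near the spectrum of $H$, so (4.2) gives
$$\|U_A^TZ(Z^TZ-s^2)^{-1}Z^TU_A\|\le\int\frac{t^2\,d\nu_1(t)}{t^2-e_-^2}+o(1)=\sqrt\beta+o(1)<1.$$
Hence $Z^TU_AU_A^TZ\prec Z^TZ-s^2$. For every unit vector $v$, it follows that $\|Yv\|\ge\|(I-U_AU_A^T)Zv\|>s$. □

### 4.2 Singular vectors

For an index $k$ with $s_k>0$, write $(s,u,v)=(s_k,u_k,v_k)$, $m=m(s)$, and
$$x=Av,\qquad y=A^Tu,\qquad T=\sum_{j<k}s_j^{-1}v_ju_j^T,\qquad \bar A=A-ATA.$$
The matrices $YT$ and $TY$ are orthogonal projections, $\|T\|\le1/s$, and $\|Y-YTY\|=s$. Substituting $A=Y-Z$ gives
$$AT=YT-ZT,\qquad TA=TY-TZ,\qquad \bar A=(Y-YTY)-Z+YTZ+ZTY-ZTZ.\tag{4.4}$$
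So, when $s$ is bounded, $x$, $y$, $sAT$, $sTA$, and $s\bar A$ are all bounded, however large $A$ is.

**Proposition 4.2.** *Fix $\Lambda<\infty$. Uniformly over $k$ with $0<s\le\Lambda$,*
$$s\,u^TAv=m-\beta/m+o_P(1).\tag{4.5}$$
*If $\beta$ is bounded away from zero, then also*
$$\|x\|^2=\frac{m^2-\beta}{m+\beta}+o_P(1),\qquad\|y\|^2=\frac{m^2-\beta}{m+1}+o_P(1),\tag{4.6}$$
$$sTAy=o_P(1),\qquad s\,x^TAT=o_P(1),\qquad s\,x^T\bar Ay=m^2-\beta+o_P(1).\tag{4.7}$$
*For $e_++2\varepsilon\le s\le\Lambda$, all of the errors are $O(\delta)$.*

*Proof.* Put $w=(u,v)$ and $f=(x,y)$. Then $\|w\|^2=2$, the vector $f$ lies in the range of $W$, and $(s-H)w=f$. To prove uniformity on a sample path, it suffices to treat any sequence of indices along which $s$ converges, say to $s_0$. By Proposition 4.1, $s_0\ge\lim e_-$.

*Inside the bulk.* Suppose that $s_0\le\lim e_+$. For fixed $\eta>0$, (4.2) gives
$$2+o(1)\ge f^T\big((s_0-H)^2+\eta\big)^{-1}f=\|x\|^2\!\int\!\frac{d\nu_1}{(s_0-t)^2+\eta}+\|y\|^2\!\int\!\frac{d\nu_2}{(s_0-t)^2+\eta}+o(1).$$
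If $\lim\beta>0$, both limiting integrals diverge as $\eta\to0$, because the densities vanish no faster than a square root. Thus $x,y\to0$. If $\beta\to0$, then $s_0=1$ and $\nu_2$ concentrates at $\pm1$, so still $y\to0$. Since $m-\sqrt\beta\to0$, all claims follow from the bounds after (4.4).

*Outside the bulk.* Suppose that $s\ge e_++2\varepsilon$. From $w=G(s)f$ and (4.1),
$$WW^Tw=(gx,hy)+O(\delta).\tag{4.8}$$
The number $\xi=u^TAv=u^Tx=v^Ty$ therefore equals both $g\|x\|^2$ and $h\|y\|^2$, up to $O(\delta)$. Also,
$$2=f^TG(s)^2f=-g'\|x\|^2-h'\|y\|^2+O(\delta)=\xi\,m'/m+O(\delta).$$
Since $m'/m=2s/(m-\beta/m)$, we get (4.5) and (4.6).

For (4.7) we must control the sum of the interactions with all earlier components. For $j<k$, define $x_j,y_j,w_j,f_j$ as above, and put $\alpha_j=x_j^Tx/s_j$ and $\alpha'_j=y_j^Ty/s_j$. Write $\doteq$ between two sequences indexed by $j<k$ if their difference has Euclidean norm $O(\delta)$.

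The $w_j$ are orthogonal, so the matrix with columns $f_j/s_j=w_j-Hw_j/s_j$ has bounded norm. Moreover,
$$w_j=\sum_{l\ge0}s_j^{-l}H^l(f_j/s_j).$$
Take inner products of this expansion with $(x,0)$, $(0,y)$, and $w=G(s)f$, and apply (4.1) term by term. Since $s_j\ge s$, the errors from term $l$ form a sequence of norm $O(\delta(e_++\varepsilon)^ls^{-l})$. These bounds are summable in $l$, and so
$$u_j^Tx\doteq s_jg(s_j)\alpha_j,\qquad v_j^Ty\doteq s_jh(s_j)\alpha_j',\qquad 0=w_j^Tw\doteq c_j\alpha_j+c_j'\alpha_j'.\tag{4.9}$$
Here $c_j,c_j'$ are the integrals of $s_j/((s_j-t)(s-t))$ against $\nu_1,\nu_2$. All four coefficients in (4.9) lie between two positive constants.

By (4.8) and the identity $y_j^Tv=u_j^Tx$,
$$h(s)\alpha_j'\doteq y_j^Tv/s_j\doteq g(s_j)\alpha_j .$$
The last relation in (4.9) now reads $(c_j+c_j'g(s_j)/h(s))\alpha_j\doteq0$. Hence $\alpha_j\doteq0$ and $\alpha_j'\doteq0$, and the first two relations give $Tx=O(\delta)$ and $T^Ty=O(\delta)$.

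Finally we use (4.8) again, along with the boundedness of $TA$, $AT$, and $\bar A$:
$$TAy=Tx/h+O(\delta)=O(\delta),\qquad x^TAT=y^TT/g+O(\delta)=O(\delta),$$
$$x^T\bar Ay=m\,u^T\bar Av+O(\delta)=m(\xi-y^TTx)+O(\delta)=m\xi+O(\delta).$$
With (4.5), this proves (4.7). □

## 5 The prediction error estimate

We prove (3.1) in a form that tolerates a small perturbation of the data. The perturbation may depend on the held-out noise. This is what lets us treat RCV, where non-Gaussian noise makes the blocks dependent.

**Proposition 5.1.** *Let $X=S'+E+\Delta$, and suppose that Assumptions 2.1 and 2.3 hold. Suppose that $S'=\sqrt n\,UDV^T$ is independent of $E$, has $r=o(p)$ terms, and satisfies (2.1). Let $\Delta$ be any random matrix of norm $o_P(\sqrt n)$ whose held-in rows have norm $o_P(\sqrt p)$. Then BCV satisfies (3.1), with $\mu_k$ the strengths of $S'$.*

We condition on $S'$ and the fold. Put $\beta=p_1/n_1$, which is bounded away from $0$ and $\infty$, and set
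$$Y=X_{11}/\sqrt{n_1},\qquad A=S'_{11}/\sqrt{n_1},\qquad Y^0=A+E_{11}/\sqrt{n_1}.$$
Here and below, double subscripts denote blocks. Section 4 applies to both $Y$ and $Y^0$, and we keep its notation for $Y$. We write $P_{\mathcal V}$ for the projection onto a subspace $\mathcal V$. A vector is *near* a subspace if the distance between them is $o_P(1)$, uniformly in $k$.

### 5.1 Removing the dependence

**Lemma 5.2.** *Fix $\Lambda<\infty$. There are subspaces $\mathcal U_k,\mathcal V_k$ of maximal dimension $o_P(p)$ and matrices $T_k^0$ of norm at most one, all functions of $Y^0$, with the following property. Uniformly over $k$ with $0<s_k\le\Lambda$, the vector $u$ is near $\mathcal U_k$, the vector $v$ is near $\mathcal V_k$, and*
$$(I-P_{\mathcal V_k})(sT-T_k^0)=o_P(1).$$

*Proof.* Let $s_k^0$ be the singular values of $Y^0$. For $\varepsilon>0$ and $s\ge0$, let $\phi_s$ be the odd function that vanishes on $[0,s]$ and equals $(s/t)\min\{1,(t-s)/\varepsilon\}$ for $t>s$. The lower-left block of $\phi_s(\mathcal H(Y))$ is
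$$\Phi_s(Y)=\sum_j\phi_s(s_j)v_ju_j^T .$$
Set $T^0_k=\Phi_{s_k^0}(Y^0)$.

The map $s\mapsto\phi_s$ is continuous from $[0,\Lambda+1]$ into $C_0(\mathbb R)$. Polynomials in $(t\pm i)^{-1}$ are dense in $C_0(\mathbb R)$, and each is Lipschitz as a function of a symmetric matrix. Since $Y-Y^0=o_P(1)$, it follows that $\Phi_{s_k}(Y)-T_k^0=o_P(1)$ uniformly for fixed $\varepsilon$. Choose a nonrandom $\varepsilon\to0$ so slowly that this remains true and $\|Y-Y^0\|/\varepsilon\xrightarrow{P}0$.

Take the spectral subspace of $\mathcal H(Y^0)$ for the interval $[s_k^0-3\varepsilon,s_k^0+3\varepsilon]$. Let $\mathcal U_k$ and $\mathcal V_k$ be its projections on the two coordinate blocks. By Proposition 4.1, the interval contains $o_P(p)$ of the numbers $\pm s_j^0$, uniformly in $k$. The other $|n_1-p_1|$ eigenvalues are zero. There are $o(p)$ of these if $\beta\to1$, and otherwise they lie outside the interval. This bounds the dimensions.

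By the $\sin\Theta$ theorem [14], every unit vector in the spectral subspace of $\mathcal H(Y)$ for $[s_k,s_k+\varepsilon]$ is within $\|Y-Y^0\|/\varepsilon$ of the spectral subspace above. This gives the claims about $u$ and $v$. It also gives the last claim, because $sT-\Phi_{s_k}(Y)$ has norm at most one and its range is contained in the span of the $v_j$ with $s_j\in[s_k,s_k+\varepsilon]$. □

### 5.2 The increments

*Proof of Proposition 5.1.* Rescale the other blocks as
$$Y_{21}=X_{21}/\sqrt{n_2},\qquad Y_{12}=X_{12}\sqrt{\beta/p_2},\qquad Y_{22}=X_{22}\sqrt{p_1/(n_2p_2)}.$$
Let $Z_{21},Z_{12},Z_{22}$ be the blocks of $E$ with the same scalings. They have bounded norms, and are independent of each other and of $Y^0$. Put
$$M=\sqrt{n_1/n_2}\,U_2U_1^+,\qquad N=\sqrt{p_1/p_2}\,(V_2V_1^+)^T,$$
where $U_2,V_2$ are the held-out rows of $U,V$. Up to $o_P(1)$,
$$Y_{21}=MA+Z_{21},\qquad Y_{12}=AN+Z_{12},\qquad Y_{22}=MAN+Z_{22}.$$
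By (2.1), $M^TM$ and $NN^T$ are within $o_P(1)$ of the projections onto the ranges of $U_1$ and $V_1$. Also $\lambda_k=(1+o_P(1))\mu_kp_1/p$, uniformly in $k$.

Define $a=Y_{21}v$, $b=Y_{12}^Tu$, and $R=Y_{22}-Y_{21}TY_{12}$. Then $p_1\widehat{\mathrm{PE}}(k-1)=\|R\|_F^2$ and $p_1\widehat{\mathrm{PE}}(k)=\|R-ab^T/s\|_F^2$. Since $p_1s^2=\beta\hat d_k^{\,2}$,
$$\beta\hat d_k^{\,2}\big[\widehat{\mathrm{PE}}(k)-\widehat{\mathrm{PE}}(k-1)\big]=\|a\|^2\|b\|^2-2s\,a^TRb.\tag{5.1}$$

First let $s\le\Lambda$. Apply Lemma A.1(c) to $Z_{21}$ with the pairs $(\operatorname{range}M,\mathcal V_k)$, and to $Z_{12}^T/\sqrt\beta$ with the pairs $(\operatorname{range}N^T,\mathcal U_k)$. Up to $o_P(1)$, we get
$$M^Ta=x,\qquad Nb=y,\qquad\|a\|^2=\|x\|^2+1,\qquad\|b\|^2=\|y\|^2+\beta.$$
So, by (4.6),
$$\|a\|^2\|b\|^2=\frac{m(m+1)}{m+\beta}\cdot\frac{m(m+\beta)}{m+1}+o_P(1)=m^2+o_P(1).$$
With $z=sTZ_{12}b$, expanding $R$ gives
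$$s\,a^TRb=s\,x^T\bar Ay-a^TZ_{21}(sTAy)-(s\,x^TAT)Z_{12}b+s\,a^TZ_{22}b-a^TZ_{21}z+o_P(1).$$
By (4.7), the first three terms sum to $m^2-\beta+o_P(1)$.

For the fourth term, $a$ is near $\operatorname{range}M+Z_{21}\mathcal V_k$, and $b$ is near $\mathcal B_k=\operatorname{range}N^T+Z_{12}^T\mathcal U_k$. These subspaces have dimension $o_P(p)$ and are independent of $Z_{22}$. By Lemma A.1(c), the term is $o_P(1)$.

For the fifth term, Lemma 5.2 shows that $v$ and $z$ are both near $\mathcal V_k+T_k^0Z_{12}\mathcal B_k$. This subspace has dimension $o_P(p)$ and is independent of $Z_{21}$. Hence
$$a^TZ_{21}z=x^TM^TZ_{21}z+v^TZ_{21}^TZ_{21}z+o_P(1)=v^Tz+o_P(1).$$
Since $v^TT=0$, we have $v^Tz=0$. Therefore (5.1) equals $2\beta-m^2+o_P(1)$.

Now let $s>\Lambda\ge1$. By (4.4), $R=M(Y-YTY)N+O_P(1)$. Also,
$$a=Mx+O_P(1),\quad b=N^Ty+O_P(1),\quad x=su+O_P(1),\quad y=sv+O_P(1).$$
Both $\|a\|^2\|b\|^2$ and $s\,a^TRb$ thus equal $s^4(1+o_P(1)+O_P(1/s))$, with bounds free of $\Lambda$. Since $m^2=s^4(1+O(s^{-2}))$ and $\Lambda$ is arbitrary, (5.1) equals $2\beta-(1+o_P(1))m^2$ uniformly over all $k$.

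Lastly, $\sqrt{m(\cdot)}$ is uniformly continuous and bounded below, so Proposition 4.1 gives
$$m(s_k)^2=(1+o_P(1))\max\{\beta,\lambda_k^2\}=(1+o_P(1))\,\beta\max\{1,\gamma\rho\mu_k^2\}.$$
Dividing (5.1) by $\beta$ completes the proof. □

### 5.3 Rotated cross-validation

**Lemma 5.3.** *Suppose that Assumption 2.3 holds. Let $S'$ be nonrandom of rank $r=o(p)$, and let $\Gamma$ have iid $\mathcal N(0,1)$ entries. Suppose that the singular values of $X$ and $S'+\Gamma$ differ by $o_P(\sqrt n)$, uniformly. Then $Q_1XQ_2^T$ has the law of a matrix that satisfies the hypotheses of Proposition 5.1, with the strengths of $S'$.*

*Proof.* The matrix with the singular vectors of $S'+\Gamma$ and the singular values of $X$ is $S'+\Gamma+\Delta_0$, where $\Delta_0=o_P(\sqrt n)$. Taking $Q_1,Q_2$ independent of $(X,\Gamma)$, invariance gives
$$Q_1XQ_2^T\overset d=Q_1S'Q_2^T+Q_1\Gamma Q_2^T+Q_1\Delta_0Q_2^T.$$
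The middle term is standard Gaussian and independent of the first.

A uniform orthonormal $d$-frame has the form $B(B^TB)^{-1/2}$ with $B$ standard Gaussian. With $d=r$, the bound (A.1) shows that the left side of (2.1) is $O_P(\sqrt{r/p})$. With $d=p$ and $n/p$ large, it shows that $n_1$ given rows of the frame have norm $O_P(\sqrt{p/n})$. For bounded $n/p$ this last bound is trivial. The left singular vectors of $Q_1\Delta_0$ form such a frame, so its held-in rows have norm $o_P(\sqrt p)$. □

*Proof of Theorem 3.1.* Under Assumption 2.4, apply Proposition 5.1 with $\Delta=S-S'$.

For RCV, Assumption 2.2 gives $\kappa(t)=o(p)$ for each $t>0$. There is thus an $r=o(p)$ with $\mu_{r+1}\to0$. Let $S'$ be the $r$-term SVD of $S$. Proposition 4.1 applies to both $X/\sqrt n$ and $(S'+\Gamma)/\sqrt n$, and gives the same approximations to their singular values. Now use Lemma 5.3 and Proposition 5.1.

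In both cases the strengths of $S$ and $S'$ differ only for $k>r$, where the maximum in (3.1) is eventually $1$ for both. □

## 6 The selected rank

We first describe the model error. In this section and the next, $\beta=1/\gamma$, and $s_k,u_k,v_k$ refer to $X/\sqrt n$. Put
$$J_k=p\,[\mathrm{ME}(k)-\mathrm{ME}(k-1)]=s_k^2-2s_k\,u_k^TSv_k/\sqrt n,\qquad \ell(\mu)=1+\beta+3\beta/\mu-\mu.$$
On $[\sqrt\beta,\infty)$, the slope of $\ell$ lies in $[-4,-1]$. Its zero is $\mu_{\rm crit}\in[1+\beta,3]$.

**Lemma 6.1.** *Suppose that Assumption 2.1 holds.*

*(a) Any random rank $k$ with $\mathrm{ME}(k)\xrightarrow{P}0$ is $o_P(p)$.*

*(b) Assumption 2.2 holds if and only if $\mathrm{ME}(k^*)\xrightarrow{P}0$.*

*(c) Under Assumption 2.2, for any $k_1=o(p)$, we have $J_k=\ell(\mu_k\vee\sqrt\beta)+o_P(1+\mu_k)$ uniformly over $k\le k_1$.*

*Proof.* For $j\le k$ we have $(\hat X(k)-S)v_j=Ev_j$. So $p\,\mathrm{ME}(k)$ is at least the sum of the $k$ smallest eigenvalues of $E^TE/n$. By Lemma A.1(a), this sum is of order $p$ when $k\ge\varepsilon p$. This proves (a).

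The Eckart–Young theorem gives
$$p\,\mathrm{ME}(k)\ge\sum_{i>k}\mu_i.\tag{6.1}$$
Hence $\frac1p\sum_i\min(\mu_i,1)\le k^*/p+\mathrm{ME}(k^*)$, which with (a) gives one direction of (b).

For the other, take $r=o(p)$ with $\mu_{r+1}\to0$, and let $S'$ be the $r$-term SVD of $S$. The matrix $\hat X(r)-S'$ has rank at most $2r$ and norm at most $2\|X-S'\|=O_P(\sqrt n)$. Also $\|S-S'\|_F^2=o(np)$ by Assumption 2.2. Thus $\mathrm{ME}(r)\xrightarrow{P}0$.

For (c), apply Section 4 with $A=S'/\sqrt n$, and write $\mu=\mu_k\vee\sqrt\beta$. When $s_k\le\Lambda$, Proposition 4.1 and (4.5) give
$$J_k=\psi(\mu)^2-2(\mu-\beta/\mu)+o_P(1)=\ell(\mu)+o_P(1).$$
When $s_k>\Lambda$, both $\sqrt{\mu_k}$ and $u_k^TSv_k/\sqrt n$ equal $s_k+O_P(1)$, so that $J_k=\ell(\mu)+O_P(s_k)$. Now let $\Lambda\to\infty$. □

*Proof of Theorem 3.2.* We may take $\varepsilon$ small. All statements below hold with probability tending to one.

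By Theorem 3.1, the increments of $\widehat{\mathrm{PE}}$ on each fold are negative for $k\le\kappa(\mu_{\rm bcv}+\varepsilon)$. They are positive for $k>\kappa(\mu_{\rm bcv}-\varepsilon)$ up to the rank of the held-in block, and zero afterwards. That rank is of order $p$, while $\kappa(\mu_{\rm bcv}-\varepsilon)=o(p)$. This gives the bounds on $\hat k$. By Lemma 6.1(a) and (b), $k^*=o_P(p)$, so part (c) gives the bounds on $k^*$.

If $\rho/\rho^*\to1$, both ranks lie between $k_-=\kappa(\mu_{\rm crit}+\varepsilon)$ and $k_+=\kappa(\mu_{\rm crit}-\varepsilon)$. If $k_-=k_+$, they are equal. In general, for $k_-<k\le k_+$ we have $|J_k|\le5\varepsilon$ and $\mu_k\ge1/2$. By (6.1), $k_+-k_-\le2p\,\mathrm{ME}(k_-)$. Therefore
$$|\mathrm{ME}(k)-\mathrm{ME}(k_-)|\le10\varepsilon\,\mathrm{ME}(k_-)\qquad\text{for }k_-\le k\le k_+.\tag{6.2}$$
Thus $\mathrm{ME}(\hat k)\le\frac{1+10\varepsilon}{1-10\varepsilon}\mathrm{ME}(k^*)$, which proves efficiency. □

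*Proof of Theorem 3.3.* By conditioning along a subsequence, we may take $X$ nonrandom. Choose $r=o(p)$ with $\max_{k>r}|t_k-q(k/p)|\to0$, and let $S'$ have strengths $m(t_1),\dots,m(t_r)$. For $k\le r$, we have $\psi(m(t_k))=t_k\vee e_+=t_k+o(1)$. By Proposition 4.1, Lemma 5.3 applies. The bounds on $\hat k$ in (3.2) therefore hold for the strengths of $S'$.

Since $\mu_{\rm bcv}\asymp1$ and $\mu_{\rm bcv}\ge\sqrt{2\beta}$, the threshold $\tau$ is bounded and stays away from $e_+$. Applying $\psi$ gives the result. □

*Proof of the upper bound in Theorem 3.5.* For Gaussian noise, rotation only changes the signal. As in Lemma 5.3, it makes the left side of (2.1) of size $O_P(\sqrt{r/p})$. So it suffices to treat BCV with $\Delta=0$.

Theorem 3.2 confines both ranks to indices whose strengths are in a small fixed neighborhood of $\mu_{\rm crit}$. For these indices, the singular values of the scaled full matrix and held-in block are bounded, and they stay away from their bulk edges. By Lemma A.1(b), the errors in (4.3) and Proposition 4.2 are $O_P(\sqrt{r/p})$.

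In Section 5.2, replace all $\mathcal U_k$ and $\mathcal V_k$ by the spans of the first $r$ left and right singular vectors of $Y=Y^0$, and take $T_k^0=0$. The approximations in Lemma 5.2 become exact. Each use of Lemma A.1(c) now involves one pair of subspaces of dimension $O(r)$, and has error $O_P(\sqrt{r/p})$.

Thus (3.1) and Lemma 6.1(c) have errors $O_P(\sqrt{r/p})$ at these indices. Both limits cross zero with slope bounded away from zero. So (3.2) and (6.2) hold with a random $\varepsilon=O_P(\sqrt{r/p})$. □

## 7 Counterexamples and the lower bound

*Proof of Theorem 3.4.* (a) Along a subsequence, $|\mu_{\rm bcv}-\mu_{\rm crit}|$ is bounded below. Let $S$ have equal entries and strength $\mu_1=(\mu_{\rm bcv}+\mu_{\rm crit})/2$. By (3.2), $\{\hat k,k^*\}=\{0,1\}$ with probability tending to one. By Lemma 6.1(c), $|J_1|$ is bounded below, while $p\,\mathrm{ME}(k^*)\le\mu_1=O(1)$.

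(b) The Marčenko–Pastur theorem needs only a finite variance. Since $q_1$ is continuous and $q_1(1)=0$, Theorem 3.3 applies to any rank-one signal plus this noise. Take $\mu_1=1$ and a constant $c_0\ge\tau+4$.

There are $c>0$ and $x_j\to\infty$ such that a noise entry exceeds $x_j$ in magnitude with probability at least $cx_j^{-4}$. For $n=\lfloor(x_j/c_0)^2\rfloor$, some entry then exceeds $c_0\sqrt n$ with probability at least $1-\exp(-cn^2x_j^{-4})$, which is bounded below. On this event $s_1\ge\tau+3$, so $\hat k\ge1$ outside an event of vanishing probability. But then $p\,\mathrm{ME}(\hat k)\ge(s_1-1)^2\ge4$, whereas $p\,\mathrm{ME}(0)=1$.

(c) By (a), we may suppose that $\rho/\rho^*\to1$. We will move a little of the noise into the signal. This changes the loss but leaves the data, and hence $\hat k$, as they were.

Fix a small $\theta>0$. Let $X=S'+\Gamma$, where $\Gamma$ is standard Gaussian and $S'$ has $r$ strengths equal to $\mu_{\rm crit}-\theta/8$, with $\mu_{\rm crit}$ computed for unit variance. Let $J'_k$ be the increments of the model error for $S'$. Consider the event
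$$\Omega=\{\hat k=0\}\cap\{J_k'\le0.6\,\theta\text{ and }0.99\le s_k\le5\text{ for all }k\le r\}.$$
For every $r=o(p)$, Theorem 3.2, Proposition 4.1, and Lemma 6.1 give $\mathbb P(\Omega)\to1$. It follows that $\liminf\mathbb P(\Omega)\ge3/4$ for $r=\lfloor\theta'p\rfloor$, whenever the constant $\theta'>0$ is small enough. Otherwise a diagonal sequence would give a counterexample with $r=o(p)$.

Write $\Gamma=\Gamma_1+\Gamma_2$, where the terms are independent with iid Gaussian entries of variances $\theta$ and $1-\theta$. Take $S=S'+\Gamma_1$ and $E=\Gamma_2$. Then
$$S=(1-\theta)S'+\theta X+(\Gamma_1-\theta\Gamma).$$
The last term is Gaussian and independent of $X$, so $\max_k|u_k^T(\Gamma_1-\theta\Gamma)v_k|=o_P(\sqrt n)$. On $\Omega$, for all $k\le r$,
$$J_k=(1-\theta)J'_k-\theta s_k^2+o_P(1)\le-\theta/3+o_P(1).$$
Thus, for large $p$, with probability at least $1/2$,
$$\mathrm{ME}(\hat k)-\mathrm{ME}(r)\ge\theta\theta'/4\quad\text{and}\quad\mathrm{ME}(\hat k)=\mathrm{ME}(0)=\frac1p\sum_i\mu_i\le4\theta'+\theta.$$
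Fix a value of $\Gamma_1$ for which the conditional probability is also at least $1/2$. Taking $\theta,\theta'$ small and rescaling gives the required signal. □

*Proof of the lower bound in Theorem 3.5.* Fix unit vectors $u,v$ and consider the signals $\sqrt n\,d\,uv^T$. For given data, the first increment of the model error is
$$J_1(d)=s_1^2-d\zeta,\qquad\zeta=2s_1(u_1^Tu)(v_1^Tv).$$
Generate the data with $d_0=\sqrt{\mu_{\rm crit}}$. The proof of the upper bound gives $J_1(d_0)=O_P(n^{-1/2})$. Since $s_1^2\ge1+d_0^2-o_P(1)$, it follows that $\zeta\ge1$ with probability tending to one.

Put $d_\pm=d_0\pm c_0/\sqrt n$. For a large constant $c_0$, with probability at least $3/4$,
$$J_1(d_+)\le-n^{-1/2}\quad\text{and}\quad J_1(d_-)\ge n^{-1/2}.\tag{7.1}$$
One of the events $\{\tilde k=0\}$ and $\{\tilde k\ge1\}$ has probability at least $1/2$. Choose $d=d_+$ in the first case and $d=d_-$ in the second. The intersection of that event with (7.1) has probability at least $1/4$ under $d_0$. The likelihood ratio of $d_0$ to $d$ has second moment $e^{c_0^2}$. By the Cauchy–Schwarz inequality, the intersection has probability at least $e^{-c_0^2}/16$ under $d$.

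Under $d$, Lemma 6.1(a) and (c) show that $k=1$ minimizes $\mathrm{ME}(k)$ over $k\ge1$ with probability tending to one. So, with probability bounded below, $p[\mathrm{ME}(\tilde k)-\mathrm{ME}(k^*)]\ge n^{-1/2}$. Since $p\,\mathrm{ME}(k^*)\le d^2=O(1)$ and $n\asymp p$, the result follows. □

## 8 Related work and future work

### 8.1 Related work

The thresholds $\mu_{\rm crit},\mu_{\rm bcv}$ and the fraction $\rho^*$ are Perry's [11]. Before that, Owen and Perry [9] studied the expected BCV error for signals of rank zero and one. Owen and Wang [10] use $\rho^*$ in a modified procedure for heteroscedastic factor analysis, which they assess by simulation.

For a fixed number of factors, other rules are known to match the best truncation. These include the rules of Gavish and Donoho [6], Onatski [8], and Donoho, Gavish and Romanov [4], the last of which allows correlated noise. They are built from explicit asymptotic formulas for the loss, and their analyses do not cover BCV.

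We do not claim the formulas for outlying singular values and vectors in Section 4 as new. For fixed rank they appear in [2, 11]. Huang [7] treats symmetric perturbations of growing rank through concentration of the resolvent on the signal subspace, and we have borrowed that strategy. Shmalo [12] studies rectangular spikes of growing rank. The additional ingredients that BCV requires are the estimates (4.7) on interactions between components, uniformity through the bulk, and Lemmas 5.2 and 5.3.

### 8.2 Future work

We have shown that the rate in Theorem 3.5 is optimal only for bounded rank and $n\asymp p$. Its dependence on $r$ remains open. The necessity of the tail and signal conditions is proved for RCV only. For unequal noise variances, Note 4 shows that a fixed leave-out size cannot work, and it would be useful to know whether a data-dependent one can.

## Appendix A. Properties of the noise matrix

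We use four standard facts. The first two concern matrices with iid centered entries from a fixed law of variance one.

- If $B$ is $n\times p$ with $p/n\to\beta\in(0,\infty)$, the singular values of $B/\sqrt n$ follow the Marčenko–Pastur law. If the fourth moment is finite, the extreme ones tend to $e_\pm$ [1].
- If $B$ is $n\times n$ and its entries have tails $o(t^{-4})$, then $\|B\|/\sqrt n\xrightarrow{P}2$ [13].
- If $B$ is $n\times d$ with independent, centered, isotropic, uniformly sub-Gaussian rows, then with probability at least $1-2e^{-t^2}$,
$$\|B^TB/n-I\|\le C\max(\eta,\eta^2),\qquad\eta=(\sqrt d+t)/\sqrt n\tag{A.1}$$
[16, Theorem 4.6.1].
- A convex 1-Lipschitz function of independent variables in $[-K,K]$ deviates from its median by more than $t$ with probability at most $4e^{-t^2/(16K^2)}$ [15].

**Lemma A.1.** *Let the $n_1\times p_1$ matrix $\sqrt{n_1}Z$ satisfy Assumption 2.1 with $\sigma=1$. Suppose that $p_1\to\infty$ and that $\beta=p_1/n_1$ is bounded.*

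*(a) $\max_k|s_k(Z)-q(k/(n_1\wedge p_1))|\xrightarrow{P}0$.*

*(b) For nonrandom $W$ as in Section 4, (4.1) holds. For Gaussian noise, $\delta=O_P(\sqrt{r/p_1})$.*

*(c) Consider $O(n_1)$ pairs of subspaces $(\mathcal U,\mathcal V)$, independent of $Z$ and of maximal dimension $o_P(n_1)$. Uniformly over the pairs,*
$$\|P_{\mathcal U}ZP_{\mathcal V}\|+\|P_{\mathcal V}(Z^TZ-I)P_{\mathcal V}\|\xrightarrow{P}0.$$
*For Gaussian noise and one pair of dimension at most $d=o(n_1)$, this sum is $O_P(\sqrt{d/n_1})$.*

*Proof.* Given (a), it suffices to prove (4.1) for each fixed $l$, because on the event $\|Z\|\le e_++\varepsilon/2$ its terms decay geometrically.

*Reduction to bounded entries.* Truncate the noise at a large constant and center both parts. The remainder has small variance and satisfies the tail condition. Embedding it in a square matrix, we see from [13] that its norm is a small multiple of $\sqrt{n_1}$ with probability tending to one. So $Z$ is arbitrarily close in norm to a matrix of the same kind with bounded standardized entries. The convergence claims are stable under this approximation, and we may assume bounded entries in proving them.

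*Parts (a) and (c).* Part (a) follows from the first fact above if $\lim\beta>0$, and from (A.1) if $\beta\to0$.

For (c), condition on the subspaces. For unit vectors $u,v$, we have $\mathbb P\{|u^TZv|>t\}\le2e^{-cn_1t^2}$. A union bound over nets of size at most $9^{\dim\mathcal U+\dim\mathcal V}$ controls the first norm. For the second, apply (A.1) to $\sqrt{n_1}Z$ times an orthonormal basis of $\mathcal V$. At any fixed accuracy the failure probabilities are exponentially small in $n_1$, so we can sum over the pairs. The same bounds give the Gaussian rate.

*Part (b), convergence.* Expand $\mathbb EH^l$ as a sum over walks. Only walks that use each of their edges at least twice contribute. Such a walk visits at most $l/2+1$ vertices. Equality requires it to run twice along each edge of a tree, and then it is closed.

Hence the off-diagonal entries of $\mathbb EH^l$ are $O(n_1^{-3/2})$, and together they have norm $O(n_1^{-1/2})$. By exchangeability and the usual count of trees, the diagonal entries in the two blocks are $\int t^ld\nu_1+o(1)$ and $\int t^ld\nu_2+o(1)$.

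Fix a constant $c_0\ge e_++1$, a real $s\ge c_0+1$, and a unit vector $z\in\mathbb R^{2r}$. On the convex set $\mathcal C=\{\|Z\|\le c_0\}$, the function
$$F(Z)=z^TW^TG(s)Wz$$
is convex, 1-Lipschitz in Frobenius norm, and bounded by one. The formula $\inf_{Z'\in\mathcal C}\{F(Z')+\|Z-Z'\|_F\}$ extends it to a convex 1-Lipschitz function on all matrices. The extension deviates from its median by more than $t$ with probability at most $4e^{-cn_1t^2}$.

Since $\mathbb P(\mathcal C)\to1$, the median is $\mathbb E[F;\mathcal C]+o(1)$. Expand $G(s)$ in powers of $H$ on $\mathcal C$. In each term we can drop the restriction to $\mathcal C$ at a cost $o(1)$, by the Cauchy–Schwarz inequality and the bound on $\mathbb EH^{2l}$. By dominated convergence, the median is $z^T\Pi_sz+o(1)$ uniformly in $z$, where $\Pi_s=\operatorname{diag}(g(s)I,h(s)I)$.

A net of size $9^{2r}$ now gives $W^TG(s)W-\Pi_s=o_P(1)$. Along a subsequence, this holds almost surely for all rational $s\ge c_0+1$. For any sequence of unit vectors $z$, the functions $z^T(W^TG(s)W-\Pi_s)z$ are analytic and uniformly bounded on $|s|>c_0+1$. By Vitali's theorem their Laurent coefficients tend to zero. This proves (4.1) for each $l$.

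*Part (b), Gaussian rate.* We use block tridiagonalization, a device also used for spiked matrices in [3]. Start with $U_0=U_A$ and $V_0=V_A$. Project $ZV_j$ off the span of $U_0,\dots,U_j$, and let $U_{j+1}R_j$ be the polar decomposition of the result. Define $V_{j+1}R'_j$ from $Z^TU_j$ in the same way.

At each step the unexplored part of $Z$ is again Gaussian. Thus $\sqrt{n_1}U_j^TZV_j$ is an $r\times r$ standard Gaussian matrix. The matrices $n_1R_j^2$ and $n_1R_j'^2$ are white Wishart, with $n_1-(j+1)r$ and $p_1-(j+1)r$ degrees of freedom.

Suppose that $l\ge1$ and $(l+1)r\le n_1\wedge p_1$. Let $B$ be the compression of $H$ to the columns of $\operatorname{diag}(U_j,V_j)$, $0\le j\le l$. It is block tridiagonal, and the leading block of $B^l$ is $W^TH^lW$. Form $\bar B$ by replacing $U_j^TZV_j$, $R_j$, $R_j'$ with $0$, $I$, $\sqrt\beta I$. The Gaussian singular value bounds give
$$\mathbb E\|B-\bar B\|\le Cl^{3/2}\sqrt{r/n_1}.$$

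The matrix $\bar B$ is a direct sum of paths with alternating weights $1$ and $\sqrt\beta$, so $\|\bar B\|\le e_+$. The leading block of $\bar B^l$ is $\Pi(t^l)$, by the continued fractions $g=1/(s-\beta h)$ and $h=1/(s-g)$. Therefore
$$\mathbb E\big[\|W^TH^lW-\Pi(t^l)\|;\ \|Z\|\le e_++\varepsilon/2\big]\le Cl^{5/2}(e_++\varepsilon/2)^l\sqrt{r/n_1}.$$
Divide by $(e_++\varepsilon)^l$ and sum over these $l$. On the same event, the larger $l$ contribute $O(e^{-cp_1/r})=O(\sqrt{r/p_1})$ to $\delta$. This gives the rate. □
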